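\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{mainproposition}[maintheorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RRR}{{\mathbb R}}
\newcommand{\ZZZ}{{\mathbb Z}}
\newcommand{\NNN}{{\mathbb N}}
\newcommand{\TTT}{{\mathbb T}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Transitivity and chaos in finite dimension}
\author{Claude}
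\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a transitive continuous selfmap of a connected manifold is sensitive to initial conditions, unless the manifold is a torus and the map is conjugate to a minimal rotation. The same is true on connected compact polyhedra, on all locally connected curves and, more generally, on every $n$-dimensional locally $(n-1)$-connected continuum. Hence, for transitive maps on these continua, generic chaos, generic $\eps$-chaos and density of proximal pairs are equivalent. We also prove a local form of the dichotomy: in a finite-dimensional locally contractible space, or in a Banach space in the presence of a finite-dimensional global attractor, every recurrent Lyapunov stable orbit is almost periodic. These statements fail on the Hilbert cube and on a curve which is not locally connected.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

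The topology of the phase space often decides which dynamics are possible, and dimension and local connectedness are frequently the deciding properties. Let us begin with some examples.

A compact metric space carrying an expansive homeomorphism is finite-dimensional, and it is zero-dimensional if the homeomorphism is also minimal \cite{Man79}. The two-dimensional sphere carries no expansive homeomorphism at all \cite{Lew89,Hir90}.

Transitive maps are easier to find, since they exist on every locally connected continuum \cite{KV25}. What the space influences is their further properties. On the interval, transitivity alone gives both density of periodic points and sensitive dependence on initial conditions \cite{VB94}. The same holds for nonminimal transitive maps on any compact metric space with a free interval \cite{DSS13}.

The first of these two consequences of transitivity is a one-dimensional phenomenon. We show in this paper that the second one is not. Apart from rotations of tori, it holds on connected manifolds of every dimension and on many other spaces, with no smoothness, invertibility or invariant measure assumed. We then apply this to generic chaos.

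Let $(X,d)$ be a metric space and $f\colon X\to X$ be continuous. The map $f$ is \emph{transitive} if for any two nonempty open sets $U,V$ there is $j\ge1$ with $f^j(U)\cap V\neq\emptyset$. It is \emph{sensitive} if there is $\eta>0$ such that
\begin{equation}\label{EQ:Sens}
\limsup_{j\to\infty}\diam f^j(U)>\eta \tag{Sens}
\end{equation}
for all nonempty open sets $U$. A point $x$ is \emph{Lyapunov stable} if the iterates of $f$ are equicontinuous at $x$. Auslander and Yorke \cite{AY80} defined chaos as the conjunction of transitivity and instability of all trajectories, and they proved that a minimal map on a compact space is either sensitive or equicontinuous. The question of when a transitive map is sensitive has been studied ever since; see \cite{AAB96} and the survey \cite{LY16}.

The classical answers add a dynamical hypothesis. A transitive nonminimal map on a compact metric space is sensitive if its periodic points are dense \cite{BBCDS92}, if its minimal points are dense, or, more generally, if it has an invariant probability measure with full support \cite{GW93,AAB96}. Sensitivity of strange nonchaotic attractors in several classes of quasiperiodically forced systems was established in \cite{GJK06}.

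Some hypothesis is needed. There exist transitive nonminimal maps which are not sensitive \cite{GW93,AAB96}; the constructions go back to Katznelson and Weiss \cite{KW81}. Transitive nonsensitive maps are called \emph{almost equicontinuous}. They are uniformly rigid homeomorphisms, that is, some sequence of their iterates converges uniformly to the identity \cite{GW93}. This excludes nonminimal examples on zero-dimensional compacta \cite{GM89} and on compact surfaces of negative Euler characteristic \cite{KP98}. On general manifolds uniform rigidity is no obstruction, since it is compatible even with weak mixing \cite{GM89}. As far as we know, it has not been decided whether a sphere or a cube of higher dimension carries a transitive nonsensitive map, or even such a diffeomorphism.

The same question arises in the theory of generic chaos. A pair $(y,z)\in X^2$ is a \emph{Li-Yorke pair} if the sequence $d(f^j(y),f^j(z))$ has lower limit zero and positive upper limit, and an \emph{$\eps$-Li-Yorke pair} if moreover the upper limit exceeds $\eps$. Following Lasota (see \cite{Pio85}), $f$ is called \emph{generically chaotic} if the Li-Yorke pairs are residual in $X^2$. Following Snoha \cite{Sno90}, it is \emph{generically $\eps$-chaotic} if the $\eps$-Li-Yorke pairs are residual, and \emph{densely chaotic} if the Li-Yorke pairs are dense. Each of these properties implies that
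\begin{equation}\label{EQ:Prox}
\liminf_{j\to\infty} d(f^j(U),f^j(V))=0
\quad\text{for all nonempty open sets } U,V. \tag{Prox}
\end{equation}
For compact $X$, a theorem of Murinov\'a \cite[Theorem~A]{Mur00} says the following:
\begin{equation}\label{EQ:Mur}
\boxed{
\begin{gathered}
f \text{ is generically $\eps$-chaotic for some }\eps>0\\
\Longleftrightarrow\quad f\text{ is sensitive and satisfies \eqref{EQ:Prox}.}
\end{gathered}}
\end{equation}

Generic chaos implies generic $\eps$-chaos for some $\eps>0$ on the interval \cite{Sno90} and on graphs \cite{Tak16}, but not on the square \cite{Mur00}. Snoha, \v Spitalsk\'y and Tak\'acs \cite{SST} proved that this implication holds on a dendrite exactly when the dendrite is completely regular and has no point of infinite order. Their paper contains two kinds of counterexamples. Those on dendrites consist of infinitely many invariant pieces whose diameters tend to zero. The other kind, taken from \cite{HY02}, is transitive and almost equicontinuous, and nothing is said about the topology of its phase space. Our first theorem shows that this second kind of counterexample cannot occur on any of the usual phase spaces.

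Recall that $X$ is an \emph{$LC^k$ space} (is \emph{locally $k$-connected}) if every neighbourhood $U$ of any point contains a neighbourhood $V$ of that point such that every continuous map $S^i\to V$, $0\le i\le k$, is null-homotopic in $U$. Manifolds, polyhedra and Banach spaces are locally contractible, hence $LC^k$ for all $k$. A compact metric space is $LC^0$ if and only if it is locally connected. We write $\dim$ for the covering dimension, $\TTT^k$ for the $k$-dimensional torus and $\ZZZ_m$ for the cyclic group of order $m$.

\begin{maintheorem}\label{T:transitive}
Let $n\ge1$ and let $X$ be a compact metric $LC^{n-1}$ space with $\dim X\le n$. For every transitive continuous map $f\colon X\to X$, exactly one of the following holds.
\begin{enumerate}
\item The map $f$ is sensitive.
\item The map $f$ is conjugate to a minimal rotation of the group $\TTT^k\times\ZZZ_m$ for some $0\le k\le n$ and $m\ge1$.
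\end{enumerate}
\end{maintheorem}

The theorem covers all compact manifolds, with or without boundary, all finite-dimensional compact absolute neighbourhood retracts, all locally connected curves (the case $n=1$) and all Menger compacta. If such a space is connected, nondegenerate and not a torus, then \emph{every} transitive map on it is chaotic in the sense of Auslander and Yorke.

\begin{maincorollary}\label{C:generic}
Let $X$ be as in Theorem~\ref{T:transitive} and have more than one point. For a transitive continuous map $f\colon X\to X$, the following conditions are equivalent:
\begin{enumerate}
\item $f$ is generically $\eps$-chaotic for some $\eps>0$;
\item $f$ is generically chaotic;
\item $f$ is densely chaotic;
\item $f$ satisfies \eqref{EQ:Prox}.
\end{enumerate}
They hold whenever $f$ has a fixed point.
\end{maincorollary}

In particular, every transitive map of a cube $[0,1]^n$ is generically $\eps$-chaotic for some $\eps>0$.

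In applications the transitive set is seldom the whole phase space. It is rather an attractor or another invariant set, and its own topology may be very complicated. Our second theorem treats this situation and makes no assumption about the topology of the set.

We say that $f$ is \emph{sensitive at} a set $K\subseteq X$ if there is $\eta>0$ such that \eqref{EQ:Sens} holds for all open subsets $U$ of $X$ which meet $K$. A point $x$ is \emph{recurrent} if $f^{j_k}(x)\to x$ for some $j_k\to\infty$. It is \emph{almost periodic} (in the sense of Bohr) if, for every $\eps>0$, the positive integers $j$ satisfying
\[
d(f^{l+j}(x),f^l(x))\le\eps\qquad\text{for all } l\ge0
\]
form a syndetic set, i.e., an infinite set with bounded gaps. Finally, a set $A\subseteq X$ \emph{attracts compact sets} if for every compact $C\subseteq X$ and every open $W\supseteq A$ we have $f^m(C)\subseteq W$ for all large $m$. The whole space trivially has this property.

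\begin{maintheorem}\label{T:local}
Let $n\ge1$, let $X$ be a metric $LC^n$ space and let $f\colon X\to X$ be continuous. Assume that $\dim X\le n$ or, more generally, that some set $A\subseteq X$ with $\dim A\le n$ attracts compact sets. Then every recurrent Lyapunov stable point of $f$ is almost periodic.

If, in addition, $X$ is complete or locally compact, then the orbit closure $K$ of any recurrent point satisfies exactly one of the following.
\begin{enumerate}
\item\label{ENUM:loc1} The map $f$ is sensitive at $K$.
\item\label{ENUM:loc2} The set $K$ is compact, all its points are Lyapunov stable, and $f|_K$ is conjugate to a minimal rotation of a compact abelian group.
\end{enumerate}
\end{maintheorem}

Taking $K=X$, we see that a transitive map on a noncompact (second countable) manifold is sensitive with respect to every compatible metric. Theorem~\ref{T:local} also gives information on generically chaotic maps which are not transitive; see Proposition~\ref{P:wandering}.

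A classical theorem of Markov derives almost periodicity from recurrence and from Lyapunov stability which is \emph{uniform} along the trajectory \cite[Chapter~V]{NS60}. Theorem~\ref{T:local} says that in finite dimension stability at a single point is enough. This remains true in continuous time, where recurrence, Lyapunov stability, attraction and almost periodicity are defined in the same way with real times.

\begin{maincorollary}\label{C:flows}
Consider a continuous semiflow on a manifold with a compatible metric, or a continuous semiflow on a Banach space for which a finite-dimensional compact set attracts compact sets. Then every recurrent Lyapunov stable point is almost periodic.
\end{maincorollary}

This applies to autonomous ordinary differential equations, and to dissipative partial differential equations with finite-dimensional global attractors, such as the two-dimensional Navier--Stokes equations in a smooth bounded domain with a time-independent force \cite{Tem97}. A recurrent solution of such an equation is either almost periodic or unstable.

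Neither the assumption on dimension nor the assumption on local connectedness can be omitted. In Theorem~\ref{T:local} the degree of local connectedness is the best possible in every dimension.

\begin{mainproposition}\label{P:sharp}
\leavevmode
\begin{enumerate}
\item\label{ENUM:sharp1} The Hilbert cube, as well as a nondegenerate subcontinuum of the Cantor fan, admits a transitive nonsensitive homeomorphism for which all pairs of distinct points are Li-Yorke pairs.
\item\label{ENUM:sharp2} For every $n\ge1$ there is a continuous selfmap of an $n$-dimensional $LC^{n-1}$ continuum having a recurrent Lyapunov stable point which is not almost periodic.
\end{enumerate}
\end{mainproposition}

We do not know whether Theorem~\ref{T:transitive} holds for all finite-dimensional locally connected continua. The first undecided case is that of two-dimensional ones which are not $LC^1$.

Let us describe the proof of the two theorems. A recurrent Lyapunov stable point $x$ defines a translation invariant pseudometric on $\ZZZ$, as in \cite{GW93,AAB96}. If $x$ is not almost periodic, its return times have long gaps. We use these gaps to construct $n+1$ paths in $\ZZZ$ with small steps, each much smaller than the preceding ones in the pseudometric and much longer in the usual distance. Their sum is a discrete $(n+1)$-dimensional box which no small connected set can cross. Stability and local connectedness allow us to realize this box in $X$ along the orbit of $x$, and this contradicts the bound on dimension. The idea of producing cubes by multiplying paths in a group is familiar from the work of Gleason and Palais \cite{GP57}. Our group need not contain any arc, and so the arcs and cells have to be supplied by the ambient space.

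Section~\ref{S:prelim} collects the background. The discrete box is constructed in Section~\ref{S:boxes}, and Section~\ref{S:topology} contains the two topological lemmas. Theorems~\ref{T:transitive} and~\ref{T:local} are proved, together with their corollaries, in Sections~\ref{S:proofA} and~\ref{S:proofC}. The examples which prove Proposition~\ref{P:sharp} are given in Section~\ref{S:examples}.

\section{Preliminaries}\label{S:prelim}

We put $\NNN=\{1,2,\dots\}$ and $\NNN_0=\NNN\cup\{0\}$. A set of integers is \emph{syndetic} if, for some $N$, it meets every block of $N$ consecutive positive integers. A family of sets has \emph{multiplicity} at most $k$ if no point belongs to more than $k$ of its members.

We use three standard facts from dimension theory; see \cite{Eng95}.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D:sum} A compact metric space which is a countable union of closed sets of dimension at most $n$ has dimension at most $n$.
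\item\label{D:ext} If $Z$ is a compact metric space with $\dim Z\le n$, then every continuous map from a closed subset of $Z$ to $S^n$ has a continuous extension $Z\to S^n$.
\item\label{D:cover} Every open cover of a metric space of dimension at most $n$ has an open refinement of multiplicity at most $n+1$.
\end{enumerate}
We also need the following well-known relative form of \ref{D:cover}.

\begin{lemma}\label{L:cover}
Let $(X,\varrho)$ be a metric space, let $A\subseteq X$ satisfy $\dim A\le n$, and let $\eps>0$. Then $A$ is covered by a family of open subsets of $X$ of diameter at most $\eps$ whose multiplicity in $X$ is at most $n+1$.
\end{lemma}

\begin{proof}
By \ref{D:cover}, $A$ has a cover of multiplicity at most $n+1$ by nonempty relatively open sets of diameter at most $\eps/3$. For each member $W$ of this cover put
\[
W^*=\{y\in X\colon \varrho(y,W)<\eps/3\ \text{ and }\ \varrho(y,W)<\varrho(y,A\setminus W)\},
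\]
where $\varrho(y,\emptyset)=\infty$. This set is open, contains $W$ and has diameter at most $\eps$. If $y\in W_1^*\cap\dots\cap W_s^*$, then $\varrho(y,A)<\min_i\varrho(y,A\setminus W_i)$. A point of $A$ whose distance from $y$ is less than this minimum lies in $W_1\cap\dots\cap W_s$. So the multiplicity does not increase.
\end{proof}

In the rest of this section $X$ is a metric space and $f\colon X\to X$ is continuous. Replacing $d$ by $\min\{d,1\}$ affects neither the hypotheses nor the conclusions of our results, which justifies the following.

\begin{quotation}
\noindent\textbf{Convention.} Up to the end of Section~\ref{S:proofC}, the metric $d$ is bounded by $1$. When a point $x$ is fixed, we write $x_j=f^j(x)$ and denote by $K$ the closure of $\{x_j\colon j\in\NNN_0\}$.
\end{quotation}

A set $U\subseteq X$ is \emph{$\eps$-stable} if $\diam f^j(U)\le\eps$ for all $j\in\NNN_0$. Thus a point is Lyapunov stable if and only if it has an $\eps$-stable neighbourhood for every $\eps>0$. The next three lemmas are essentially known (cf.\ \cite{AY80,GW93,AAB96}). We prove them because our spaces need not be compact.

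\begin{lemma}\label{L:unstable}
If $x$ is not Lyapunov stable, then $f$ is sensitive at $K$. In particular, no point of $K$ is then Lyapunov stable.
\end{lemma}

\begin{proof}
Choose $\eta>0$ such that no neighbourhood of $x$ is $2\eta$-stable. For any $N$, all sufficiently small neighbourhoods $V$ of $x$ satisfy $\diam f^j(V)\le2\eta$ for $j\le N$. Therefore $\limsup_j\diam f^j(V)\ge2\eta$ for every neighbourhood $V$ of $x$. If an open set $U$ meets $K$, then $V=f^{-k}(U)$ is a neighbourhood of $x$ for some $k$, and $f^j(U)\supseteq f^{j+k}(V)$ for all $j$.
\end{proof}

By a \emph{seminorm} on $\ZZZ$ we mean a function $\norm{\cdot}\colon\ZZZ\to[0,\infty)$ such that $\norm0=0$, $\norm{-i}=\norm i$ and $\norm{i+j}\le\norm i+\norm j$. Its balls are denoted by
\[
R(r)=\{j\in\ZZZ\colon\norm j\le r\}.
\]

\begin{lemma}\label{L:seminorm}
Let $x$ be recurrent and Lyapunov stable. Then
\begin{equation}\label{EQ:seminorm}
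\norm j=\sup_{y\in K}d\bigl(y,f^{\abs j}(y)\bigr)
\end{equation}
is a seminorm on $\ZZZ$ with the following properties.
\begin{enumerate}
\item\label{ENUM:sn1} $\norm{i-j}=\sup_{l\in\NNN_0}d(x_{i+l},x_{j+l})$ for all $i,j\in\NNN_0$.
\item\label{ENUM:sn2} If $U$ is an $\eps$-stable neighbourhood of $x$ and $f^i(U)\cap f^j(U)\ne\emptyset$, then $\norm{i-j}\le2\eps$.
\item\label{ENUM:sn3} $R(r)$ is infinite for every $r>0$.
\item\label{ENUM:sn4} $x$ is almost periodic if and only if $R(r)$ is syndetic for every $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x$ is recurrent, every tail $\{x_i,x_{i+1},\dots\}$ of its orbit is dense in $K$. This gives \eqref{ENUM:sn1}, and hence also \eqref{ENUM:sn4}. The triangle inequality follows by applying \eqref{ENUM:sn1} to the integers $M$, $M+i$ and $M+i+j$ with $M$ large.

If $z\in f^i(U)\cap f^j(U)$, then for every $l$ the point $f^l(z)$ is within $\eps$ of both $x_{i+l}$ and $x_{j+l}$. So \eqref{ENUM:sn2} follows from \eqref{ENUM:sn1}. Finally, $x_j\in U$ for infinitely many $j$, and so \eqref{ENUM:sn2} implies \eqref{ENUM:sn3}.
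\end{proof}

\begin{lemma}\label{L:rotation}
Let $X$ be complete or locally compact, and let $x$ be Lyapunov stable and almost periodic. Then $K$ is compact, $f|_K$ is conjugate to a minimal rotation of a compact metrizable abelian group, and all points of $K$ are Lyapunov stable.
\end{lemma}

\begin{proof}
An almost periodic point is recurrent, so Lemma~\ref{L:seminorm} applies. Given $\eps>0$, there is $N$ such that every $i\in\NNN_0$ can be written as $i=j+k$ with $j\in R(\eps)\cap\NNN_0$ and $0\le k\le N$. Then
\begin{equation}\label{EQ:net}
d(f^i(y),f^k(y))\le\eps\qquad\text{for all }y\in K.
\end{equation}
In particular, the orbit of $x$ is totally bounded. As $x_i=f^k(x_j)$, the orbit also lies in $\bigcup_{k\le N}f^k(D)$, where $D$ is the closed $\eps$-ball around $x$. So $K$ is compact under either assumption on $X$.

By \eqref{EQ:net}, the iterates of $f|_K$ form a totally bounded set in the uniform metric. Hence $f|_K$ is equicontinuous. It is transitive because $x$ is recurrent, and a transitive equicontinuous map of a compact metric space is conjugate to a minimal group rotation; see \cite{AAB96,Aus88}. Finally, the orbit closure of any $y\in K$ contains $x$, so $y$ is Lyapunov stable by Lemma~\ref{L:unstable}.
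\end{proof}

\section{Seminorms on the integers and labelled boxes}\label{S:boxes}

In this section $\norm\cdot$ is an arbitrary seminorm on $\ZZZ$, and $n\in\NNN$ and $\delta>0$ are fixed.

A \emph{$\delta$-path} is a finite sequence of integers $\gamma(0),\dots,\gamma(L)$ such that $\gamma(0)=0$ and $\norm{\gamma(t)-\gamma(t-1)}\le\delta$ for $1\le t\le L$. For $r\ge0$ let $P(r)$ be the set of all integers lying on some $\delta$-path contained in $R(r)$. The sets $P(r)$ increase with $r$, and
\begin{equation}\label{EQ:P}
0\in P(r)=-P(r)\subseteq R(r),\qquad P(\delta)=R(\delta),\qquad P(r)+P(s)\subseteq P(r+s).
\end{equation}
For the last inclusion, follow a $\delta$-path in $R(r)$ to a point $p$, and continue along the translate by $p$ of a $\delta$-path in $R(s)$.

The first lemma says that a slight increase of $r$ produces integers which are arbitrarily far from $P(r)$ in the usual distance. The argument is a variant of the one behind Weil's lemma on monothetic locally compact groups \cite{Wei40}.

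\begin{lemma}\label{L:gap}
Assume that $R(\delta)$ is infinite and $R(r)$ is not syndetic. Then for every $N\in\NNN_0$ there is $g\in P(r+\delta)$ such that
\[
[g-N,g+N]\cap P(r)=\emptyset.
\]
\end{lemma}

\begin{proof}
The set $R(\delta)$ is infinite and symmetric, so it contains some $a>N$. Suppose that for every $p\in P(r)$ the interval $(p,p+a+N]$ meets $P(r)$. Starting from $0$, we then get an increasing sequence in $P(r)\subseteq R(r)$ with gaps at most $a+N$, which is impossible. Thus $(p,p+a+N]\cap P(r)=\emptyset$ for some $p\in P(r)$. By \eqref{EQ:P}, the integer $g=p+a$ has the required properties.
\end{proof}

A \emph{box} is a set
\[
B=[0,L_0]\times\dots\times[0,L_n]\subseteq\RRR^{n+1},\qquad L_0,\dots,L_n\in\NNN.
\]
The sets $F_i^-=\{t\in B\colon t_i=0\}$ and $F_i^+=\{t\in B\colon t_i=L_i\}$ are \emph{opposite sides} of $B$. The integer lattice divides $B$ into closed $(n+1)$-dimensional unit cubes, called simply the \emph{cubes} of $B$. The cubes and all their faces are the \emph{cells} of $B$; those of dimension $0$ and $1$ are \emph{vertices} and \emph{edges}. The union of the cells of dimension at most $k$ is denoted by $B^{(k)}$. A \emph{crossing} of $B$ is a family of cubes whose union is connected and meets two opposite sides.

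A \emph{$\delta$-labelling} of $B$ assigns a positive integer $\ell(v)$ to each vertex $v$ in such a way that $\norm{\ell(v)-\ell(w)}\le\delta$ whenever $v$ and $w$ are joined by an edge. The label $\ell(c)$ of a cell $c$ is then defined as the least of the labels of its vertices. Clearly,
\begin{equation}\label{EQ:face}
\ell(c')\ge\ell(c)\quad\text{and}\quad\norm{\ell(c')-\ell(c)}\le(n+1)\delta
\qquad\text{for all cells }c'\subseteq c.
\end{equation}

\begin{proposition}\label{P:box}
Let $\theta\ge\delta$. Assume that $R(\delta)$ is infinite and $R(5^n\theta)$ is not syndetic. Then there is a box $B\subseteq\RRR^{n+1}$ with a $\delta$-labelling $\ell$ such that every crossing of $B$ contains cubes $Q,Q'$ with
\[
\norm{\ell(Q)-\ell(Q')}>\theta-2(n+1)\delta.
\]
\end{proposition}

\begin{proof}
For $0\le i\le n$ put $r_i=5^{n-i}\theta$. None of the sets $R(r_i)$ is syndetic, and
\begin{equation}\label{EQ:radii}
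r_i+\delta\le2r_i,\qquad r_i=\theta+4\sum_{k>i}r_k.
\end{equation}

\smallskip
\textit{Step~1.} We define the box and its labelling.
\smallskip

We choose $\delta$-paths $\gamma_0,\dots,\gamma_n$ one after another. If $\gamma_k$ has been chosen for all $k<i$, put
\[
N_i=\sum_{k<i}(\max\gamma_k-\min\gamma_k).
\]
By Lemma~\ref{L:gap} and \eqref{EQ:radii}, there is a $\delta$-path $\gamma_i(0),\dots,\gamma_i(L_i)$ contained in $R(2r_i)$, hence in $P(2r_i)$, whose last term $g_i$ satisfies
\begin{equation}\label{EQ:far}
[g_i-N_i,g_i+N_i]\cap P(r_i)=\emptyset.
\end{equation}
Since $g_i\ne0$, we have $L_i\ge1$. Let $B=\prod_{i=0}^n[0,L_i]$ and
\[
\ell(v)=M+\gamma_0(v_0)+\dots+\gamma_n(v_n),
\]
where $M$ is so large that all labels are positive. This is a $\delta$-labelling.

\smallskip
\textit{Step~2.} We verify the property of crossings.
\smallskip

Suppose that some crossing, meeting $F_i^-$ and $F_i^+$, contains no cubes $Q,Q'$ as required. By \eqref{EQ:face}, the labels of any two vertices of its cubes then differ by an element of $R(\theta)$. Two intersecting cubes have a common vertex, and a cube which meets a side has a vertex in that side. So there is a path along the edges of these cubes from a vertex $v\in F_i^-$ to a vertex $w\in F_i^+$. Subtracting $\ell(v)$ from the labels along this path, we get a $\delta$-path contained in $R(\theta)$. Hence $\ell(w)-\ell(v)\in P(\theta)$.

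On the other hand, $\ell(w)-\ell(v)=e+g_i+e'$, where
\[
e=\sum_{k<i}\bigl(\gamma_k(w_k)-\gamma_k(v_k)\bigr),\qquad
e'=\sum_{k>i}\bigl(\gamma_k(w_k)-\gamma_k(v_k)\bigr).
\]
Here $\abs e\le N_i$, and $e'\in P(4\sum_{k>i}r_k)$ by \eqref{EQ:P}. Now \eqref{EQ:P} and \eqref{EQ:radii} give
\[
g_i+e=\bigl(\ell(w)-\ell(v)\bigr)-e'\in P(r_i),
\]
which contradicts \eqref{EQ:far}.
\end{proof}

\section{Continuous maps on boxes}\label{S:topology}

We first show that a finely labelled box can be realized in the phase space so that the vertex $v$ goes to the point $x_{\ell(v)}$. All extensions are made near $x$ and then moved by iterates of $f$. Since only forward iterates are used, $f$ need not be invertible.

\begin{lemma}\label{L:realization}
Let $n\in\NNN$ and $1\le k\le n+1$. Let $X$ be a metric $LC^{k-1}$ space, $f\colon X\to X$ be continuous, $x$ be a recurrent Lyapunov stable point and $U$ be a neighbourhood of $x$. Equip $\ZZZ$ with the seminorm \eqref{EQ:seminorm}. Then the following holds for all sufficiently small $\delta>0$.

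For every box $B\subseteq\RRR^{n+1}$ with a $\delta$-labelling $\ell$ there is a continuous map $\varphi\colon B^{(k)}\to X$ such that, for every cube $Q$ of $B$,
\[
\varphi|_{Q\cap B^{(k)}}=f^{\ell(Q)}\circ\sigma_Q
\quad\text{for some continuous map }\ \sigma_Q\colon Q\cap B^{(k)}\to U.
\]
\end{lemma}

\begin{proof}
\textit{Step~1.} We choose neighbourhoods of $x$ and the bound on $\delta$.
\smallskip

Let $V$ be any neighbourhood of $x$. Take $\eta>0$ such that $V$ contains the closed $2\eta$-ball around $x$, and let $V'$ be an $\eta$-stable neighbourhood of $x$. Since $d(x,x_a)\le\norm a$, we have $f^a(V')\subseteq V$ for all $a\in R(\eta)\cap\NNN_0$.

Use this observation and the $LC^{k-1}$ property alternately, and keep the least of the numbers $\eta$ which occur. We obtain $\eta>0$ and neighbourhoods
\[
U=V_{k+1}\supseteq U_k\supseteq V_k\supseteq\dots\supseteq U_1\supseteq V_1\supseteq U_0
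\]
of $x$ such that
\begin{enumerate}[label=(\alph*)]
\item\label{ENUM:move} $f^a(U_{j-1})\subseteq V_j$ for $1\le j\le k+1$ and $a\in R(\eta)\cap\NNN_0$;
\item\label{ENUM:fill} every continuous map $S^{j-1}\to V_j$ is null-homotopic in $U_j$, for $1\le j\le k$.
\end{enumerate}
Let $\delta\le\eta/(n+1)$, and let $\ell$ be a $\delta$-labelling of a box $B$.

\smallskip
\textit{Step~2.} For the cells $c$ of dimension at most $k$ we construct continuous maps $\varphi_c\colon c\to U_{\dim c}$ such that
\begin{equation}\label{EQ:compatible}
\varphi_c|_{c'}=f^{\ell(c')-\ell(c)}\circ\varphi_{c'}\qquad\text{for every cell }c'\subseteq c.
\end{equation}

For a vertex $v$ put $\varphi_v(v)=x$. Let $1\le j\le k+1$, and assume that the maps have been defined for all cells of dimension less than $j$. Given an arbitrary cell $c$, consider the maps
\[
f^{\ell(c')-\ell(c)}\circ\varphi_{c'}\qquad(c'\subseteq c,\ \dim c'<j).
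\]
By \eqref{EQ:face} and \ref{ENUM:move}, they are well defined and take values in $V_j$. If two of the cells $c'$ meet, their intersection is a cell $c''$, and by \eqref{EQ:compatible} both maps restrict on it to $f^{\ell(c'')-\ell(c)}\circ\varphi_{c''}$. So these maps fit together into a continuous map
\[
\sigma_{c,j}\colon c\cap B^{(j-1)}\to V_j.
\]
If $\dim c=j\le k$, then $c\cap B^{(j-1)}$ is the boundary sphere of $c$. By \ref{ENUM:fill}, $\sigma_{c,j}$ extends to a continuous map $\varphi_c\colon c\to U_j$, which satisfies \eqref{EQ:compatible}. This completes the induction.

\smallskip
\textit{Step~3.} We define $\varphi$.
\smallskip

Put $\varphi|_c=f^{\ell(c)}\circ\varphi_c$ for each cell $c$ of dimension at most $k$. By \eqref{EQ:compatible}, this defines a continuous map on $B^{(k)}$. For a cube $Q$, the required identity holds with $\sigma_Q=\sigma_{Q,k+1}$.
\end{proof}

The second lemma is a variant of Lebesgue's covering theorem, for maps which are defined only on the $n$-skeleton. The auxiliary quotient in its proof imitates the monotone-light factorization. We denote the boundary spheres of $B$ and of a cube $Q$ by $\partial B$ and $\partial Q$.

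\begin{lemma}\label{L:crossing}
Let $n\in\NNN$, $B\subseteq\RRR^{n+1}$ be a box, $Z$ be a compact metric space with $\dim Z\le n$, and $\psi\colon B^{(n)}\to Z$ be continuous. Assume that $h\circ\psi|_{\partial Q}$ is null-homotopic for every cube $Q$ and every continuous map $h\colon Z\to S^n$. Then there is a crossing $\mathcal C$ of $B$ such that
\[
\bigcap_{Q\in\mathcal C}\psi(\partial Q)\ne\emptyset.
\]
\end{lemma}

\begin{proof}
Call points $p,p'\in B^{(n)}$ \emph{related} if they lie in a common cube and $\psi(p)=\psi(p')$. Call them \emph{equivalent} if they are joined by a finite chain in which consecutive points are related. It suffices to find two equivalent points lying in opposite sides of $B$, because the cubes used in a chain between them form the required crossing. Suppose that there are no such points.

Being related is a closed reflexive relation on a compact space, and a shortest chain between two points uses each cube at most once. So the equivalence is a finite power of this relation and is closed as well. Therefore the quotient space $Y$ is compact and metrizable. Let $q\colon B^{(n)}\to Y$ be the quotient map and write $\psi=\bar\psi\circ q$. For every cube $Q$, the continuous map $\bar\psi$ is injective on $Y_Q=q(\partial Q)$, and so it maps $Y_Q$ homeomorphically onto the closed set $\psi(\partial Q)\subseteq Z$. The sets $Y_Q$ cover $Y$, whence $\dim Y\le n$ by \ref{D:sum}.

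By our supposition, the compact sets $q(F_i^-)$ and $q(F_i^+)$ are disjoint for each $i$. Choose a continuous function $u_i\colon Y\to[0,L_i]$ equal to $0$ on the first of them and to $L_i$ on the second. The map $(u_0,\dots,u_n)$ sends $q(F)$ into $F$ for every side $F$ of $B$. By \ref{D:ext}, its restriction to $q(\partial B)$ extends to a continuous map
\[
h_0\colon Y\to\partial B.
\]

Fix a cube $Q$. Again by \ref{D:ext}, the map $h_0\circ(\bar\psi|_{Y_Q})^{-1}$ extends from $\psi(\partial Q)$ to a continuous map $h\colon Z\to\partial B$. So $h_0\circ q|_{\partial Q}=h\circ\psi|_{\partial Q}$ is null-homotopic, and it extends over $Q$. Doing this for all cubes, we extend $h_0\circ q$ to a continuous map $H\colon B\to\partial B$ which sends each side into itself. The sides are convex, so $H|_{\partial B}$ is homotopic in $\partial B$ to the identity. It is also null-homotopic, since it extends over $B$. This is impossible, as a sphere is not contractible.
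\end{proof}

\section{Proof of Theorem~\ref{T:transitive} and Corollary~\ref{C:generic}}\label{S:proofA}

\begin{proof}[Proof of Theorem~\ref{T:transitive}]
A rotation is not sensitive, so the two alternatives exclude each other. Assume that $f$ is transitive and not sensitive.

\smallskip
\textit{Step~1.} We fix a point $x$.
\smallskip

By transitivity and the Baire theorem, there is a point $x$ whose trajectory visits every nonempty open set infinitely many times. It is recurrent and $K=X$. By Lemma~\ref{L:unstable}, it is Lyapunov stable. We use the seminorm \eqref{EQ:seminorm}. Note that for $a\in\NNN$ the number $\norm a$ is now the uniform distance between $f^a$ and the identity of $X$.

\smallskip
\textit{Step~2.} We prove that $x$ is almost periodic.
\smallskip

Fix $\eps>0$ and put $\theta=4\eps$. By Lemma~\ref{L:seminorm}\eqref{ENUM:sn4}, it is enough to show that $R(5^n\theta)$ is syndetic. Let $U$ be an open $\eps$-stable neighbourhood of $x$. There are two cases.

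\smallskip
\textit{Case I.} There are continuous maps $\sigma\colon S^n\to U$ and $h\colon X\to S^n$ such that $h\circ\sigma$ is not null-homotopic.
\smallskip

The closed sets $\sigma(S^n)$ and $X\setminus U$ are disjoint. By \ref{D:ext} we may change $h$, keeping its values on $\sigma(S^n)$, so that it becomes constant on $X\setminus U$. By Lemma~\ref{L:seminorm}\eqref{ENUM:sn3} and uniform continuity of $h$, there is $a\in\NNN$ such that $h(f^a(y))$ and $h(y)$ are not antipodal for any $y\in X$. Thus $h\circ f^a$ is homotopic to $h$. By induction, so is $h\circ f^{ka}$ for every $k\in\NNN$.

It follows that $h\circ f^{ka}\circ\sigma$ is not null-homotopic. In particular it is not constant, and so $f^{ka}(U)\cap U\ne\emptyset$. By Lemma~\ref{L:seminorm}\eqref{ENUM:sn2}, all multiples of $a$ belong to $R(2\eps)\subseteq R(5^n\theta)$. So this set is syndetic.

\smallskip
\textit{Case II.} The composition $h\circ\sigma$ is null-homotopic for all continuous maps $\sigma\colon S^n\to U$ and $h\colon X\to S^n$.
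\smallskip

Suppose that $R(5^n\theta)$ is not syndetic. Choose $\delta\le\eps/(n+1)$ so small that Lemma~\ref{L:realization} holds for $U$ and $k=n$. By Lemma~\ref{L:seminorm}\eqref{ENUM:sn3} and Proposition~\ref{P:box}, there is a box $B$ with a $\delta$-labelling $\ell$ such that every crossing contains cubes $Q,Q'$ with
\begin{equation}\label{EQ:big2}
\norm{\ell(Q)-\ell(Q')}>2\eps.
\end{equation}
Let $\varphi\colon B^{(n)}\to X$ and $\sigma_Q\colon\partial Q\to U$ be given by Lemma~\ref{L:realization}. For every cube $Q$ and every continuous $h\colon X\to S^n$, the map
\[
h\circ\varphi|_{\partial Q}=(h\circ f^{\ell(Q)})\circ\sigma_Q
\]
is null-homotopic by the assumption of Case~II. So Lemma~\ref{L:crossing} applies with $Z=X$ and $\psi=\varphi$. Since $\varphi(\partial Q)\subseteq f^{\ell(Q)}(U)$, it yields a crossing $\mathcal C$ such that the sets $f^{\ell(Q)}(U)$, $Q\in\mathcal C$, have a common point. By Lemma~\ref{L:seminorm}\eqref{ENUM:sn2}, no cubes of $\mathcal C$ satisfy \eqref{EQ:big2}, a contradiction.

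\smallskip
\textit{Step~3.} We identify the group.
\smallskip

By Lemma~\ref{L:rotation}, $f$ is conjugate to a minimal rotation of a compact metrizable abelian group $G$. Being homeomorphic to $X$, this group is locally connected and has dimension at most $n$. Its identity component $G_0$ is therefore open. A finite-dimensional, connected, locally connected compact abelian group is a torus \cite{Pon66}, so $G_0\cong\TTT^k$ with $k\le n$. The finite group $G/G_0$ carries a minimal rotation and hence is cyclic, say of order $m$. An open divisible subgroup is a direct factor, and so $G\cong\TTT^k\times\ZZZ_m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:generic}]
Each of the first three conditions clearly implies the next one. Assume \eqref{EQ:Prox}. A rotation of a nontrivial compact metrizable group is an isometry in a suitable compatible metric, so it does not satisfy \eqref{EQ:Prox}. Hence $f$ is sensitive by Theorem~\ref{T:transitive}, and it is generically $\eps$-chaotic for some $\eps>0$ by \eqref{EQ:Mur}.

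Now let $p$ be a fixed point of $f$, and let $x$ be a point whose trajectory visits every nonempty open set infinitely many times. Given nonempty open sets $U,V$, choose $i,j$ with $x_i\in U$ and $x_j\in V$, and choose $m_k\to\infty$ with $x_{m_k}\to p$. Then both $f^{m_k}(x_i)$ and $f^{m_k}(x_j)$ tend to $p$. This proves \eqref{EQ:Prox}.
\end{proof}

\section{Proof of Theorem~\ref{T:local} and its consequences}\label{S:proofC}

The argument of Case~I above is not available here, since the iterates of $f$ approach the identity only on $K$. Instead, the $LC^n$ property lets us realize the whole box. We then use the dynamics to carry it close to the set $A$.

\begin{proof}[Proof of Theorem~\ref{T:local}]
Let $x$ be recurrent and Lyapunov stable, and consider the seminorm \eqref{EQ:seminorm}. Suppose that $x$ is not almost periodic. Then there is $\eps>0$ such that, for $\theta=6\eps$, the set $R(5^n\theta)$ is not syndetic.

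\smallskip
\textit{Step~1.} We map a box into $X$.
\smallskip

Let $U$ be an $\eps$-stable neighbourhood of $x$. Choose $\delta\le\eps/(n+1)$ so small that Lemma~\ref{L:realization} holds for $U$ and $k=n+1$. By Lemma~\ref{L:seminorm}\eqref{ENUM:sn3} and Proposition~\ref{P:box}, there is a box $B$ with a $\delta$-labelling $\ell$ such that every crossing contains cubes $Q,Q'$ with
\begin{equation}\label{EQ:big4}
\norm{\ell(Q)-\ell(Q')}>4\eps.
\end{equation}
Lemma~\ref{L:realization} gives a continuous map $\varphi\colon B\to X$ such that
\begin{equation}\label{EQ:inU}
\varphi(Q)\subseteq f^{\ell(Q)}(U)\qquad\text{for every cube }Q.
\end{equation}

\smallskip
\textit{Step~2.} We approximate the seminorm by a compatible metric on $X$.
\smallskip

For $T\in\NNN$ let $d_T(y,z)=\max_{0\le l\le T}d(f^l(y),f^l(z))$. This metric induces the topology of $X$. There are only finitely many labels, so by Lemma~\ref{L:seminorm}\eqref{ENUM:sn1} we can fix $T$ such that
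\begin{equation}\label{EQ:approx}
d_T(x_{m+i},x_{m+j})>\norm{i-j}-\eps\qquad\text{for all labels }i,j
\end{equation}
holds with $m=0$. By continuity, \eqref{EQ:approx} holds whenever $x_m$ is close enough to $x$. Since $x$ is recurrent, it holds for infinitely many $m$.

\smallskip
\textit{Step~3.} We map the box into an $n$-dimensional polyhedron.
\smallskip

By Lemma~\ref{L:cover}, $A$ is covered by a family $\mathcal V$ of open subsets of $X$ of $d_T$-diameter at most $\eps$ whose multiplicity is at most $n+1$. As $A$ attracts compact sets, we can fix $m$ satisfying \eqref{EQ:approx} such that the compact set $C=f^m(\varphi(B))$ is covered by $\mathcal V$. Choose a finite subfamily covering $C$ and let $Z$ be its nerve. This is a compact polyhedron of dimension at most $n$. A partition of unity on $C$ subordinate to the subfamily defines a continuous map $\kappa\colon C\to Z$. Each fibre of $\kappa$ lies in a member of $\mathcal V$, so it has $d_T$-diameter at most $\eps$. Put
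\[
\psi=\kappa\circ f^m\circ\varphi\colon B\to Z.
\]

\smallskip
\textit{Step~4.} We reach a contradiction.
\smallskip

Since $\psi$ is defined on the whole of every cube, $\psi|_{B^{(n)}}$ satisfies the assumption of Lemma~\ref{L:crossing}. Let $Q,Q'$ be any cubes of the crossing provided by that lemma. There are $p\in Q$ and $p'\in Q'$ with $\psi(p)=\psi(p')$. So the points $y=f^m(\varphi(p))$ and $y'=f^m(\varphi(p'))$ satisfy $d_T(y,y')\le\eps$. By \eqref{EQ:inU} and the $\eps$-stability of $U$,
\[
d_T(y,x_{m+\ell(Q)})\le\eps\qquad\text{and}\qquad d_T(y',x_{m+\ell(Q')})\le\eps.
\]
Thus $d_T(x_{m+\ell(Q)},x_{m+\ell(Q')})\le3\eps$, and \eqref{EQ:approx} gives $\norm{\ell(Q)-\ell(Q')}<4\eps$. So no cubes of this crossing satisfy \eqref{EQ:big4}. This contradiction shows that $x$ is almost periodic.

\smallskip
\textit{Step~5.} We deduce the dichotomy.
\smallskip

Let $X$ be complete or locally compact, and let $K$ be the orbit closure of a recurrent point $x$. If $x$ is not Lyapunov stable, then \eqref{ENUM:loc1} holds by Lemma~\ref{L:unstable}. Otherwise $x$ is almost periodic, and \eqref{ENUM:loc2} holds by Lemma~\ref{L:rotation}. The alternatives exclude each other, because $f$ cannot be sensitive at a set containing a Lyapunov stable point.
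\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:flows}]
Denote the semiflow by $(\Phi_t)_{t\ge0}$, and let $x$ be recurrent and Lyapunov stable for it. The map $f=\Phi_1$ satisfies all assumptions of Theorem~\ref{T:local}. We check that $y=f(x)$ is recurrent and Lyapunov stable for $f$.

Consider all limits in $\RRR/\ZZZ$ of sequences $t_k\to\infty$ with $\Phi_{t_k}(x)\to x$. They form a nonempty closed set, which by continuity of the maps $\Phi_t$ is closed under addition. Such a subset of a compact group contains zero. So we may take $t_k=j_k+\tau_k$ with $j_k\in\NNN$ and $\tau_k\to0$, and then
\[
f^{j_k}(y)=\Phi_{1-\tau_k}(\Phi_{t_k}(x))\to y.
\]
Next, given $\eps>0$, take an open neighbourhood $U$ of $x$ with $\diam\Phi_t(U)\le\eps$ for all $t\ge0$, and take $s$ with $\Phi_s(y)\in U$. A small neighbourhood $V$ of $y$ satisfies $\Phi_s(V)\subseteq U$ and $\diam f^j(V)\le\eps$ for $j\le s$. Hence $V$ is $\eps$-stable for $f$.

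By Theorem~\ref{T:local}, the closure $K_1$ of the $f$-orbit of $y$ is compact, and for every $\eta>0$ there is a syndetic set of $j$ such that $f^j$ moves each point of $K_1$ by at most $\eta$. The compact set $K_2=\bigcup_{0\le t\le1}\Phi_t(K_1)$ contains $\Phi_t(x)$ for all $t\ge1$, and by recurrence for all $t\ge0$. The semiflow is uniformly continuous on $[0,1]\times K_1$ and commutes with $f^j$. So if $\eta$ is small enough, each of these maps $f^j=\Phi_j$ moves every point of $K_2$ by at most a prescribed $\eps$. Thus $x$ is almost periodic.
\end{proof}

We close this section with a consequence for generic chaos which does not require transitivity. As usual, a point is \emph{wandering} if it has a neighbourhood $U$ with $f^j(U)\cap U=\emptyset$ for all $j\in\NNN$.

\begin{proposition}\label{P:wandering}
Let $n\in\NNN$ and let $X$ be a compact metric $LC^n$ space with $\dim X\le n$. If $f\colon X\to X$ is generically chaotic, then every Lyapunov stable point of $f$ is wandering.
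\end{proposition}

\begin{proof}
Suppose that $x$ is Lyapunov stable and not wandering. For an $\eps$-stable neighbourhood $U$ of $x$ there is $j\in\NNN$ with $f^j(U)\cap U\ne\emptyset$, and then $d(x,x_j)\le2\eps$. So $x$ is recurrent, and $K$ satisfies Theorem~\ref{T:local}\eqref{ENUM:loc2}. The trajectories of two distinct points of $K$ would stay a positive distance apart. Both points being Lyapunov stable, their small neighbourhoods would violate \eqref{EQ:Prox}. Hence $x$ is a fixed point.

Let $U$ be an open $\eps$-stable neighbourhood of $x$. Choose $\eta>0$ such that $U$ contains the $2\eta$-ball around $x$, and let $U'$ be an open $\eta$-stable neighbourhood of $x$. All iterates of $U'$ stay within $\eta$ of $x$. By \eqref{EQ:Prox}, every nonempty open set therefore has an iterate meeting $U$. So the points whose trajectories enter $U$ form a dense open set, and each such point $y$ satisfies $\limsup_jd(f^j(y),x)\le\eps$. As $\eps$ is arbitrary, residually many trajectories converge to $x$. Then residually many pairs are not Li-Yorke pairs, a contradiction.
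\end{proof}

\section{Proof of Proposition~\ref{P:sharp}: three examples}\label{S:examples}

To prove part \eqref{ENUM:sharp1} for a compact space $X$, it is enough to find a homeomorphism $f$ of $X$ with the following two properties.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E:stable} Some recurrent Lyapunov stable point has dense forward orbit.
\item\label{E:prox} For some $b_k\to\infty$, the iterates $f^{b_k}$ converge pointwise to a constant map.
\end{enumerate}
Indeed, by \ref{E:stable} the map is transitive and not sensitive. By Lemma~\ref{L:seminorm}\eqref{ENUM:sn3}, there are $a_k\to\infty$ such that $f^{a_k}$ converges to the identity. Together with \ref{E:prox}, this makes every pair of distinct points a Li-Yorke pair.

The first example rests on a theorem of Cameron and Vershik \cite{CV06}: there is a translation invariant metric $\rho$ on $\ZZZ$ which makes $\ZZZ$ isometric to the rational Urysohn space. That is, $\rho$ has rational values, and if $F\subseteq\ZZZ$ is finite and $u\colon F\to\mathbb Q$ satisfies
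\begin{equation}\label{EQ:Katetov}
\abs{u(i)-u(j)}\le\rho(i,j)\le u(i)+u(j)
\end{equation}
for all $i,j\in F$, then there is $m\in\ZZZ$ with $u(i)=\rho(m,i)$ for all $i\in F$. We also use Keller's theorem \cite{Kel31}, by which an infinite-dimensional metrizable compact convex subset of a locally convex space is homeomorphic to the Hilbert cube.

\begin{example}[The Hilbert cube]\label{Ex:cube}
Let $E$ be the set of all functions $u\colon\ZZZ\to[0,\infty)$ satisfying \eqref{EQ:Katetov} for all $i,j\in\ZZZ$. Adding the constant function $\infty$, we get a closed subset $X=E\cup\{\infty\}$ of $[0,\infty]^\ZZZ$. We use the metric
\[
d(u,u')=\sum_{i\in\ZZZ}2^{-\abs i}\,\abs{e^{-u(i)}-e^{-u'(i)}}.
\]
The shift $f(u)(i)=u(i+1)$ is a homeomorphism of $X$.

To see that $X$ is a Hilbert cube, send $u\in E$ to $u/(1+u(0))$ and send $\infty$ to the constant function $1$. This is a continuous bijection of $X$ onto the convex set
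\[
\bigl\{v\in\RRR^\ZZZ\colon \abs{v(i)-v(j)}\le(1-v(0))\rho(i,j)\le v(i)+v(j)\ \text{ for all }i,j\bigr\}.
\]
For every $k\ge2$ there are $k$ integers $m$ at mutual $\rho$-distance $1$, and the corresponding functions $\rho(m,\cdot)\in E$ are linearly independent. So the convex set is infinite-dimensional and Keller's theorem applies.

Let $x=\rho(0,\cdot)$. By \eqref{EQ:Katetov}, every $u\in E$ satisfies $\abs{u(i)-x(i)}\le u(0)$ for all $i$. Hence $d(f^j(u),f^j(x))\le3u(0)$ for all $j$, and $x$ is Lyapunov stable.

The two-sided orbit of $x$ consists of the functions $\rho(m,\cdot)$, $m\in\ZZZ$. Given $u\in E$ and a finite set $F$, let $N$ be a large common denominator of the distances in $F$. Rounding the values of $u|_F$ up to multiples of $1/N$ preserves \eqref{EQ:Katetov}. So the two-sided orbit is dense in $E$, and hence in $X$.

By the property of $\rho$ and symmetry, there are positive integers $a_k,b_k\to\infty$ with $\rho(0,a_k)=1/k$ and $\rho(0,b_k)=k$. For $u\in E$ we have
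\[
\abs{u(i+a_k)-u(i)}\le1/k\qquad\text{and}\qquad u(i+b_k)\ge k-u(i).
\]
By the first inequality, $f^{a_k}$ converges to the identity. So $x$ is recurrent and its forward orbit is dense as well, which gives \ref{E:stable}. By the second, $f^{b_k}(u)\to\infty$ for every $u\in X$, which is \ref{E:prox}.
\end{example}

The second example is a one-dimensional model of the Katznelson--Weiss phenomenon \cite{KW81,AAB96}. It is built on a monothetic group of the type introduced by Rolewicz \cite{Rol64}.

\begin{example}[A fan]\label{Ex:fan}
Choose odd primes $q_1<q_2<\dots$ such that
\begin{equation}\label{EQ:primes}
q_1\cdots q_k\sum_{i>k}\frac1{q_i}\to0\qquad(k\to\infty).
\end{equation}
Let $\Theta$ be the product of the cyclic subgroups of $\RRR/\ZZZ$ of orders $q_1,q_2,\dots$. It is a Cantor group containing $\alpha=(1/q_i)_{i\in\NNN}$. Writing $\abs{t_i}$ for the distance from $t_i$ to $0$ in $\RRR/\ZZZ$, put
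\[
\lambda(t)=\sum_i\abs{t_i}\in[0,\infty],\qquad
c(t)=\sum_i\bigl(\abs{t_i+\alpha_i}-\abs{t_i}\bigr)\qquad(t\in\Theta).
\]
The function $\lambda$ is even, subadditive and lower semicontinuous. The function $c$ is continuous, and $\lambda(t+\alpha)=\lambda(t)+c(t)$.

Represent the Cantor fan as $\Theta\times[0,\infty]$ with $\Theta\times\{\infty\}$ collapsed to a vertex $o$. Then
\[
X=\{(t,s)\colon\lambda(t)\le s<\infty\}\cup\{o\}
\]
is a nondegenerate subcontinuum of it. The formulas $f(t,s)=(t+\alpha,s+c(t))$ and $f(o)=o$ define a homeomorphism of $X$, and
\begin{equation}\label{EQ:fan}
f^j(t,s)=\bigl(t+j\alpha,\ \lambda(t+j\alpha)+s-\lambda(t)\bigr).
\end{equation}
Let $x=(0,0)$. By \eqref{EQ:fan}, the first coordinates of $f^j(t,s)$ and $f^j(x)$ differ by $t$, and the second ones by at most $s$. So $x$ is Lyapunov stable.

Let $\lambda(t)<\infty$ and $k\in\NNN$. By the Chinese remainder theorem, there is $1\le j\le q_1\cdots q_k$ such that $j\alpha$ and $t$ agree in the first $k$ coordinates. By \eqref{EQ:primes}, $\lambda(j\alpha-t)$ is small if $k$ is large. Thus the closure of the forward orbit of $x$ contains $(t,\lambda(t))$.

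The points of this form are dense in $X$. Indeed, given $(t,s)\in X$, keep the first $k$ coordinates of $t$ and replace the others by zeros. Then increase the later coordinates, one after another, in steps of size $1/q_i$; each of them can contribute at least $1/3$ to $\lambda$. After finitely many steps we reach $t'$ with $\abs{\lambda(t')-s}\le1/q_{k+1}$.

So the forward orbit of $x$ is dense. As $X$ has no isolated point, $x$ is recurrent and we have \ref{E:stable}. Finally, choose $b_k\to\infty$ with $f^{b_k}(x)\to o$, that is, with $\lambda(b_k\alpha)\to\infty$. By \eqref{EQ:fan}, $f^{b_k}$ converges pointwise to $o$, which is \ref{E:prox}.
\end{example}

For part \eqref{ENUM:sharp2} we use the Menger compactum $\mu^n$, an $LC^{n-1}$ continuum whose nonempty open subsets have dimension $n$. By a theorem of Dranishnikov \cite{Dra86} (see also \cite[Chapter~4]{Chi96}), there is a continuous surjection $\pi$ of $\mu^n$ onto the Hilbert cube $H$ which is $n$-invertible and polyhedrally $n$-soft. These two properties mean the following.
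\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Every continuous map from a compact metric space of dimension at most $n$ to $H$ has a continuous lift through $\pi$.
\item\label{L2} If $\tau$ is a continuous map from a compact polyhedron of dimension at most $n$ to $H$, then every continuous lift of its restriction to a subpolyhedron extends to a continuous lift of $\tau$.
\end{enumerate}

\begin{example}[An $n$-dimensional $LC^{n-1}$ continuum]\label{Ex:Menger}
Denote the system from Example~\ref{Ex:fan} by $(K,g)$, and keep its point $x$. Let $H$ be the space of Borel probability measures on $K$ with the Kantorovich metric $d_H$. It is a Hilbert cube by Keller's theorem, and it contains $K$ as the set of Dirac measures. The induced map $g_*\colon H\to H$ extends $g$. If $U$ is an open $\eps$-stable neighbourhood of $x$ in $K$, then
\[
d_H(g_*^j(\nu),g^j(x))=\int d(g^j(y),g^j(x))\,d\nu(y)\le\eps+\nu(K\setminus U)\diam K
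\]
for all $j$. Since $\nu(K\setminus U)\to0$ as $\nu\to x$, the point $x$ is Lyapunov stable for $g_*$.

By \ref{L1}, there is a continuous map $F\colon\mu^n\to\mu^n$ with $\pi\circ F=g_*\circ\pi$. Let $X$ be the continuum obtained from $\mu^n$ by collapsing each fibre $\pi^{-1}(y)$, $y\in K$, to a point. It is the union of a copy of $K$ and the nonempty open set $\mu^n\setminus\pi^{-1}(K)$, so $\dim X=n$ by \ref{D:sum}. The maps $\pi$ and $F$ induce continuous maps $\bar\pi\colon X\to H$ and $f\colon X\to X$ such that
\[
\bar\pi\circ f=g_*\circ\bar\pi\qquad\text{and}\qquad f|_K=g.
\]
Since $\bar\pi$ is one-to-one over $K$, compactness gives for every $\eps>0$ some $\eta>0$ such that
\begin{equation}\label{EQ:overK}
z\in X,\quad y\in K,\quad d_H(\bar\pi(z),y)<\eta\quad\Longrightarrow\quad d_X(z,y)<\eps,
\end{equation}
where $d_X$ is a compatible metric on $X$. Hence $x$ is Lyapunov stable for $f$. It is also recurrent. Its orbit closure $K$ is nondegenerate and contains a fixed point, so by Lemma~\ref{L:rotation} it is not almost periodic.

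It remains to verify the $LC^{n-1}$ property at a point $y\in K$, since elsewhere $X$ coincides locally with $\mu^n$. By \eqref{EQ:overK}, the sets $\bar\pi^{-1}(V)$, where $V$ is an open ball in $H$ around $y$, form a base at $y$. Let $D$ be a closed Euclidean ball of dimension between $1$ and $n$, and let $\sigma\colon\partial D\to\bar\pi^{-1}(V)$ be continuous. As $V$ is convex, $\bar\pi\circ\sigma$ extends to a continuous map $\tau\colon D\to V$.

The set $D'=D\setminus\tau^{-1}(K)$ is open in $D$, so it has a locally finite triangulation in which $D'\cap\partial D$ is a subcomplex. Using \ref{L2} simplex by simplex, extend $\sigma|_{D'\cap\partial D}$ to a continuous lift of $\tau|_{D'}$ with values in $\mu^n\setminus\pi^{-1}(K)$. On $\tau^{-1}(K)$ use $\tau$ itself. The resulting map $D\to\bar\pi^{-1}(V)$ extends $\sigma$, and it is continuous at the points of $\tau^{-1}(K)$ by \eqref{EQ:overK}. Thus $X$ is $LC^{n-1}$, and Proposition~\ref{P:sharp} is proved.
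\end{example}

\end{document}
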